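\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\O{\mathcal O}\def\K{\mathcal K}\def\Pet{\mathit{Pet}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}
\title{K-theoretic Peterson Schubert calculus and dominant alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of the equivariant K-theory of the Peterson variety which lifts the Peterson Schubert basis. We prove that its structure constants in ordinary K-theory alternate in sign in every Lie type. In equivariant K-theory, we give a positive Chevalley rule in every type, and a manifestly positive integral formula for all structure constants in type A.
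\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a complex semisimple group of adjoint type, $B$ a Borel subgroup with Lie algebra $\mathfrak b$, and $\alpha_i$ $(i\in\Delta)$ the simple roots. Let $e$ be a sum of non-zero root vectors, one for each simple root. The Peterson variety is
\[
\Pet=\Big\{gB\in G/B\ \Big|\ \Ad(g^{-1})e\in\mathfrak b\oplus\bigoplus_{i\in\Delta}\mathfrak g_{-\alpha_i}\Big\}.
\]
It is preserved by a one-dimensional torus $\C^\times$.

In type A, Abe--Horiguchi--Kuwata--Zeng (\cite{AHKZ}) constructed a $\Z$-basis $\{\varpi_J\mid J\subseteq\Delta\}$ of $H^*(\Pet;\Z)$ and gave a positive formula for its structure constants. Goldin--Gorbutt (\cite{GG}) had given a positive formula in equivariant cohomology. In arbitrary Lie type, the equivariant basis and its positivity are due to Goldin--Mihalcea--Singh (\cite{GMS}), and a positive formula is due to Gui--Jia--Yu--Zhang--Zhu (\cite{GJYZZ}).

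In this paper, we pass from cohomology to the equivariant topological K-theory $\K=K^0_{\C^\times}(\Pet)$, which is an algebra over $\Z[q^{\pm1}]$. Using generating functions of alcoves, we construct a $\Z[q^{\pm1}]$-basis $\{\O_J\mid J\subseteq\Delta\}$ of $\K$ (Theorem~\ref{thm:basis}). The lowest term of the Chern character of $\O_J$ is the cohomology basis element above. In type A, $\O_J$ is the restriction of the class of the structure sheaf of a dual Schubert variety (Proposition~\ref{prop:schubert}). We write
\begin{equation}\label{eq:c}
\O_I\cdot\O_J=\sum_{K\subseteq\Delta}(-1)^{|K|-|I|-|J|}\,c_{IJ}^K(q)\,\O_K,\qquad c_{IJ}^K(q)\in\Z[q^{\pm1}],
\end{equation}
and prove the following.
\begin{enumerate}
\item In every Lie type, $c_{IJ}^K(1)\ge0$ for all $I,J,K$ (Theorem~\ref{thm:all}).
\item In type A, $c_{IJ}^K(q)\in\Z_{\ge0}[q-1]$ for all $I,J,K$, by an explicit formula in $q$-binomial coefficients (Theorem~\ref{thm:A}).
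\item In every Lie type, $c_{IJ}^K(q)\in\Z_{\ge0}[q-1]$ when $|I|=1$, by a rule which counts chains of alcoves (Theorem~\ref{thm:chev}).
\end{enumerate}
The structure constants of $H^*(\Pet;\Z)$ are the numbers $c_{IJ}^K(1)$ with $|K|=|I|+|J|$. The signs in (1)--(3) are those found for $G/B$ by Brion (\cite{Br}) and Anderson--Griffeth--Miller (\cite{AGM}). We expect that $c_{IJ}^K(q)\in\Z_{\ge0}[q-1]$ always holds, but outside type A we prove only (1) and (3). Earlier work and the sources of some of our ideas are discussed in Section~\ref{sec:other}.

\section{Basic notations}
\subsection{Root systems and alcoves}
We view $J\subseteq\Delta$ as a subdiagram of the Dynkin diagram. Let $\Phi_J$ be its root system, $Q_J$ its root lattice, $W_J$ its Weyl group with longest element $w_J$, and $2\rho_J^\vee$ the sum of its positive coroots. Let $W_J(q)$ be the length generating function of $W_J$. Set $\varepsilon_J=\prod_m(1-q^m)$, where $m$ runs over the exponents of $W_J$. By \cite{Ko,Ma},
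\begin{equation}\label{eq:heights}
\varepsilon_J=\frac{\prod_{\gamma\in\Phi_J^+}(1-q^{\hgt\gamma})}{\prod_{\gamma\in\Phi_J^+,\ \hgt\gamma\ge2}(1-q^{\hgt\gamma-1})},\qquad
W_J(q)=\prod_{\gamma\in\Phi_J^+}\frac{1-q^{\hgt\gamma+1}}{1-q^{\hgt\gamma}}.
\end{equation}

We identify $\R\Phi_J$ with $\R^J$ by the coordinates $x_j=\alpha_j^\vee(x)$. A \emph{$J$-alcove} is a connected component of the complement of the hyperplanes $\gamma^\vee=k$ $(\gamma\in\Phi_J,\ k\in\Z)$. It is \emph{dominant} if all $x_j$ are positive on it. The fundamental alcove $A_J$ is defined by $0<\gamma^\vee<1$ for all $\gamma\in\Phi_J^+$. We ignore points of the hyperplanes when we speak of unions of alcoves. For a $J$-alcove $A$, set
\[
\ell(A)=\sum_{\gamma\in\Phi_J^+}\lfloor\gamma^\vee(x)\rfloor\qquad(x\in A).
\]
Bott's formula (\cite{Bo}) states that the sum of $q^{\ell(A)}$ over the dominant $J$-alcoves is $1/\varepsilon_J$.

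For $J\subseteq K$, the coordinate projection $x\mapsto x_J$ sends a $K$-alcove $A$ into a $J$-alcove $A|_J$. The group $\widetilde W_J=W_J\ltimes Q_J$ acts on $\R^K$ compatibly with this projection, and it acts simply transitively on the $J$-alcoves. Write $A=\nu+uA_K$ with $\nu=\sum\nu_i\alpha_i\in Q_K$ and $u\in W_K$, and let $l$ be the minimal length in $W_Ju$. Summing over $\Phi_K^+\setminus\Phi_J^+$, we get
\begin{equation}\label{eq:length}
\ell(A)-\ell(A|_J)=\sum_{s\in K\setminus J}d_s(J)\nu_s-l,\qquad d_s(J)=2-\langle\alpha_s,2\rho_J^\vee\rangle>0 .
\end{equation}
The $\widetilde W_J$-orbits of $K$-alcoves are parametrized by $(\nu_s)_{s\in K\setminus J}$ and $W_Ju$. In particular, \eqref{eq:length} is constant on each orbit.

\subsection{Equivariant K-theory}
Let $\C^\times$ act through the cocharacter $\rho_\Delta^\vee$, and let $q$ be the restriction of the characters $e^{-\alpha_i}$ to it. Equivariant K-theory is taken with respect to the unit circle in $\C^\times$.

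We use the following known facts (\cite{Ba,GMS,Ko}). The fixed points of $\Pet$ are the $w_K$ $(K\subseteq\Delta)$. The cells $\Pet\cap Bw_KB/B$ pave $\Pet$, and the cell of $w_K$ is a representation with weights $q^{-m}$, where $m$ runs over the exponents of $W_K$. Its closure $X_K$ is the Peterson variety in the flag variety $Fl_K$ of the Levi subgroup associated with $K$.

Write $f(K)$ for the restriction of $f\in\K$ to $w_K$, and refine inclusion of subsets to a total order. The Thom isomorphism (\cite{Se}), applied cell by cell, gives a $\Z[q^{\pm1}]$-basis $\{b_J\}$ of $\K$ with $b_J(J)=\varepsilon_J$ and $b_J(K)=0$ for $K$ preceding $J$. Hence we may regard $\K$ as a ring of functions on the subsets of $\Delta$. We also have $K^0(\Pet)=\K/(q-1)$.

For a weight $\lambda=\sum\lambda_i\varpi_i$, let $z^\lambda\in\K$ be the class of the homogeneous line bundle with fibre $\C_\lambda$, linearized so that the fibre at $w_\emptyset$ is trivial. Then $z^\lambda(K)=q^{\langle\lambda,2\rho_K^\vee\rangle}$.

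\section{The equivariant K-theory ring of $\Pet$}
In this section, we construct the basis and prove the Chevalley rule.

\subsection{The basis}
We begin with a test for membership in $\K$. For a function $f$ on the subsets of $\Delta$ with values in $\Z((q))$, set
\[
\chi_K(f)=\sum_{L\subseteq K}\frac{f(L)}{\varepsilon_L}\,\frac{W_K(q^{-1})}{W_L(q^{-1})}\prod_{s\in K\setminus L}\frac1{1-q^{-d_s(L)}} .
\]

\begin{lemma}\label{lem:test}
We have $f\in\K$ if and only if $\chi_K(f)\in\Z[q^{\pm1}]$ for all $K$.
\end{lemma}
\begin{proof}
The condition defining $X_K$ presents it as the zero locus of an invariant section of a vector bundle on $Fl_K$. The weights of this bundle at $w\in W_K$ are $q^{1+\hgt(w\gamma)}$ for the non-simple $\gamma\in\Phi_K^+$. Given $f\in\K$, extend $f|_{X_K}$ to an invariant neighbourhood in $Fl_K$, multiply by the Koszul complex of the section, and push forward to a point. By the localization theorem, the resulting Laurent polynomial is
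\[
\sum_{L\subseteq K}f(L)\,\frac{\prod_{\gamma\in\Phi_K^+,\ \hgt\gamma\ge2}(1-q^{-1-\hgt(w_L\gamma)})}{\prod_{\gamma\in\Phi_K^+}(1-q^{-\hgt(w_L\gamma)})}.
\]
Now $-w_L$ permutes $\Phi_L^+$ preserving heights, $w_L$ permutes $\Phi_K^+\setminus\Phi_L^+$, and $1+\hgt(w_L\alpha_s)=d_s(L)$. By \eqref{eq:heights}, the sum is $\chi_K(f)$.

Conversely, any $f$ is a $\Z((q))$-linear combination of the $b_J$. The matrix $(\chi_K(b_J))$ is unitriangular over $\Z[q^{\pm1}]$. So the coefficients are Laurent polynomials if all $\chi_K(f)$ are.
\end{proof}

\begin{definition}
For a dominant $J$-alcove $C$, define a function $\langle C\rangle$ by
\[
\langle C\rangle(K)=(-1)^{|J|}\,\varepsilon_K\sum_{A|_J=C}q^{\ell(A)}\qquad(K\supseteq J),
\]
where $A$ runs over dominant $K$-alcoves, and by $\langle C\rangle(K)=0$ for $K\not\supseteq J$. Set
\[
P_J=\langle A_J\rangle,\qquad\O_J=(-1)^{|J|}P_J .
\]
\end{definition}

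For $0<q<1$, choose a dominant $K$-alcove $A$ with probability $\varepsilon_Kq^{\ell(A)}$. Then $\O_J(K)$ is the probability that $A|_J=A_J$. In particular, $\O_\emptyset=1$.

\begin{theorem}\label{thm:basis}
The functions $\O_J$ $(J\subseteq\Delta)$ belong to $\K$ and form a $\Z[q^{\pm1}]$-basis of $\K$.
\end{theorem}
\begin{proof}
If $K\not\supseteq J$, then $\chi_K(\O_J)=0$. Let $J\subseteq L\subseteq K$. We use $1/(1-q^{-d})=-\sum_{k\ge1}q^{kd}$ and \eqref{eq:length}. They show that the term of $L$ in $\chi_K(\O_J)$ is $(-1)^{|K\setminus L|}\sum q^{\ell(A)}$, summed over the $K$-alcoves $A=\nu+uA_K$ such that
\[
A|_J=A_J,\qquad x_s>0\ \ (s\in L\setminus J),\qquad\nu_s>0\ \ (s\in K\setminus L).
\]
Here $x$ is any point of $A$. Summing over $L$ gives
\[
\chi_K(\O_J)=\sum_{A|_J=A_J}q^{\ell(A)}\prod_{s\in K\setminus J}\big(\mathbf 1_{x_s>0}-\mathbf 1_{\nu_s>0}\big),
\]
where $A$ need not be dominant. A non-zero term has $\nu_sx_s\le0$ for $s\notin J$ and $0<x_j<1$ for $j\in J$. For an invariant inner product, it follows that $(x,\nu)=\frac12\sum_i(\alpha_i,\alpha_i)\nu_ix_i$ is at most a constant times $|\nu|$. Since $|x-\nu|$ is bounded, $|\nu|$ is bounded. Thus the sum is finite, and $\O_J\in\K$ by Lemma~\ref{lem:test}.

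Finally, $\O_J(J)=\varepsilon_J$, so the transition matrix from $\{b_J\}$ to $\{\O_J\}$ is unitriangular.
\end{proof}

Equation \eqref{eq:c} now reads $P_IP_J=\sum_Kc_{IJ}^KP_K$. We say that non-empty connected sets $I$ and $J$ \emph{touch} if $I\cup J$ is connected.

\begin{lemma}\label{lem:local}
The constant $c_{IJ}^K$ vanishes unless $K\supseteq I\cup J$, and it depends only on the diagram $K$ and its subsets $I,J$. If $I$ and $J$ touch, it vanishes unless $K$ is connected.
\end{lemma}
\begin{proof}
The first claim follows by solving the triangular system given by the values at $L\subseteq K$. If $I$ and $J$ touch, there is a unique combination of the $P_K$ with $K\supseteq I\cup J$ connected which agrees with $P_IP_J$ on all connected $L\supseteq I\cup J$. Both functions vanish at $L\not\supseteq I\cup J$. At any other $L$, both depend only on the component of $L$ containing $I\cup J$, because an $L$-alcove is a product of alcoves of the components. Hence they are equal.
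\end{proof}

\subsection{The Chevalley rule}
Let $C=wA_J$ $(w\in\widetilde W_J)$ be a dominant $J$-alcove. A generic segment from $A_J$ to $C$ crosses hyperplanes $\gamma^\vee=k$ $(\gamma\in\Phi_J^+)$ only in the increasing direction. Reflecting successively in them, we find that for $x\in\R^\Delta$ with $x_J\in A_J$,
\begin{equation}\label{eq:fold}
wx=x+\sum_{j\in J}t_j(x_J)\alpha_j,\qquad t_j(x_J)\ge0 .
\end{equation}
Hence, for $s\notin J$, we have $(wx)_s=x_s-h_s(x_J)$ with an affine function $h_s\ge0$ on $A_J$. For $\emptyset\ne S\subseteq\Delta\setminus J$, the bounded region
\[
\{x\in\R^{J\cup S}\mid x_J\in A_J,\ \ 0<x_s<h_s(x_J)\ \ (s\in S)\}
\]
is a union of dominant alcoves. We write $C\to C'$ if $C'$ is one of these alcoves, for some $S$.

\begin{lemma}\label{lem:fold}
We have $\langle C\rangle=q^{\ell(C)}\big(P_J+\sum_{C\to C'}\langle C'\rangle\big)$.
\end{lemma}
\begin{proof}
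Let $K\supseteq J$. The map $A\mapsto wA$ is a bijection from the $K$-alcoves in
$\{x_J\in A_J,\ x_s>h_s(x_J)\ (s\in K\setminus J)\}$
to the dominant $K$-alcoves over $C$. By \eqref{eq:length}, it adds $\ell(C)$ to $\ell$. Now expand $\prod_s\mathbf 1_{x_s>h_s}=\prod_s(\mathbf 1_{x_s>0}-\mathbf 1_{0<x_s<h_s})$.
\end{proof}

For a dominant weight $\lambda$, let $\mathcal A(\lambda,J)$ be the set of all $(J\cup S)$-alcoves contained in $(A_J+\lambda_J)\times\prod_{s\in S}(0,\lambda_s)$, where $S$ runs over the subsets of $\Delta\setminus J$.

\begin{theorem}\label{thm:chev}
For dominant $\lambda$, the coefficient of $P_K$ in $z^\lambda P_J$ is
\[
\sum q^{\ell(C_1)+\dots+\ell(C_k)},
\]
summed over the chains $C_1\to\dots\to C_k$ $(k\ge1)$ such that $C_1\in\mathcal A(\lambda,J)$ and $C_k$ is a $K$-alcove. Moreover, $P_{\{i\}}=z^{\varpi_i}-1$ and $c_{\{i\}J}^K\in\Z_{\ge0}[q-1]$.
\end{theorem}
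\begin{proof}
Translating a $K$-alcove by $\lambda$ multiplies $q^\ell$ by $z^\lambda(K)$. Expanding $\prod_s\mathbf 1_{x_s>\lambda_s}$ as in the last proof, we get
\begin{equation}\label{eq:translate}
z^\lambda P_J=\sum_{C\in\mathcal A(\lambda,J)}\langle C\rangle .
\end{equation}
Repeated use of Lemma~\ref{lem:fold} gives the formula. The case $J=\emptyset$ gives $z^{\varpi_i}=1+P_{\{i\}}$. The last claim follows because the coefficient of $P_J$ in $z^{\varpi_i}P_J$ is a non-negative power of $q$.
\end{proof}

\begin{example}
In type $A_3$, take $J=\{2\}$ and $\lambda=\varpi_2$. Then $C_1=(1,2)$ and $h_1=h_3=1-x_2$. We obtain
\[
P_{\{2\}}^2=(q-1)P_{\{2\}}+qP_{\{1,2\}}+qP_{\{2,3\}}+(q+q^2)P_{\{1,2,3\}} .
\]
\end{example}

\section{Structure constants in type A}
In this section, $\Delta=[1,n-1]$ is of type $A_{n-1}$. We write $\qb Nk$ for the $q$-binomial coefficient, which is zero unless $0\le k\le N$. We will use the $q$-Vandermonde identity
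\[
\qb{M+N}k=\sum_iq^{(M-i)(k-i)}\qb Mi\qb N{k-i}.
\]
Let $v_J$ be the product of the $s_j$ $(j\in J)$ in increasing order, and let $\Omega_{v_J}$ be the dual Schubert variety.

\begin{proposition}\label{prop:schubert}
The class $\O_J$ is the restriction of $[\O_{\Omega_{v_J}}]$ to $\Pet$. It is the product of the classes of the connected components of $J$. If $J=[a,b]\subseteq[c,d]$ and $m=|J|$, then
\begin{equation}\label{eq:values}
\O_J([c,d])=\prod_{i=0}^{m-1}(1-tq^i)\sum_{k=0}^{d-b}\qb{m+k-1}kt^k,\qquad t=q^{a-c+1}.
\end{equation}
\end{proposition}
\begin{proof}
All values at $K$ factor over the components of $K$, so we may take $K=[1,d]$. We may also take $0<q<1$. Write $x_i=\xi_i-\xi_{i+1}$. For a dominant alcove, let $g_i$ be the number of points of $\bigcup_{j>i}(\xi_j+\Z)$ in $(\xi_{i+1},\xi_i)$. Placing $\xi_{d+1},\xi_d,\dots$ in turn, we see that $(g_i)$ identifies the dominant alcoves with $\Z_{\ge0}^d$. Since $\sum_{j>i}\lfloor\xi_i-\xi_j\rfloor=g_i+\dots+g_d$, we have $\ell=\sum ig_i$. Thus the $g_i$ are independent, with $\Pr(g_i=k)=(1-q^i)q^{ik}$.

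The condition $A|_{[a,b]}=A_{[a,b]}$ means $\xi_a-\xi_{b+1}<1$, and it is equivalent to
\begin{equation}\label{eq:event}
g_a+\dots+g_b\le d-b .
\end{equation}
Indeed, if $\xi_a-\xi_{b+1}<1$, then only the classes $\xi_j+\Z$ with $j>b+1$ are counted, each at most once. Otherwise every class with $j\ge b+1$ is counted. This proves \eqref{eq:values} and the product property.

We now recall the restriction formula for Schubert structure sheaves (\cite{Kn,Wi}). Take a reduced word $(i_1,i_2,\dots)$ of $w$, and keep its $k$-th letter, independently, with probability $1-e^{-\beta_k}$, where $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then $[\O_{\Omega_v}](w)$ is the probability that the kept letters contain a reduced word of $v$.

For the word $(1)(2,1)\cdots(d,\dots,1)$ of $w_K$, each letter $i$ is kept with probability $1-q^i$. For each component $[a,b]$ of $J$, search greedily for $a,a+1,\dots,b$, and let $g_i$ count the discarded letters $i$ met while searching for $i$. The search succeeds exactly when \eqref{eq:event} holds. Hence the two classes agree.
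\end{proof}

For a Laurent polynomial $f(u)$, let $\delta^kf(u)$ be its divided difference at $u,qu,\dots,q^ku$. Set
\[
\pi[a,b]=\prod_{l=a}^b(u-q^l),\qquad\eta[a,b]=\prod_{l=a}^b(q^l/u-1).
\]
We use the standard rules
\begin{gather*}
\delta^k(fg)(u)=\sum_j\delta^jf(u)\,(\delta^{k-j}g)(q^ju),\qquad\delta^i\delta^k=\qb{i+k}k\delta^{i+k},\\
\delta^k\pi[a,b]=\qb{b-a+1}k\pi[a,b-k],\\
\delta^k(-u)^{-m}=q^{-mk-\binom k2}\qb{m+k-1}k(-u)^{-m-k}.
\end{gather*}

\begin{lemma}\label{lem:dd}
For $c\le b\le D$, we have
\[
P_{[a,b]}([c,D])=\delta^{D-b}\big(\eta[a,b]\,\pi[b+1,D]\big)(q^{c-1}).
\]
The right hand side vanishes for every integer $a<c$.
\end{lemma}
\begin{proof}
Put $m=b-a+1$, $Y=D-b$ and $t=q^a/u$. Up to the sign $(-1)^m$, the divided difference is $\delta^Y\big(u^Y\prod_{i=0}^{m+Y-1}(1-tq^i)\big)$. This is a polynomial in $t$ of degree at most $m+Y$, and it is $1$ modulo $t^{Y+1}$. It vanishes at $u=q^a,\dots,q^b$, where all nodes are zeros of the function. This proves the last claim. These properties also characterize the polynomial in \eqref{eq:values} with $d=D$.
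\end{proof}

\begin{lemma}\label{lem:identity}
Let $b,b'\le D$. For Laurent polynomials $f$ and $g$, we have
\begin{multline*}
\delta^{D-b}\big(f\,\pi[b'+1,D]\big)\cdot\delta^{D-b'}\big(g\,\pi[b+1,D]\big)\\
=\sum_{d=\max(b,b')}^Dq^{yy'}\,\delta^{D-d}\big(\delta^yf\cdot\delta^{y'}g\cdot\pi[r+1,D]\big),
\end{multline*}
where $y=d-b$, $y'=d-b'$ and $r=b+b'-d$.
\end{lemma}
\begin{proof}
At a given $u$, both sides are linear in finitely many values of $f$. By interpolation, we may take $f=\pi[a,b']$ with $N=b'-a+1\ge0$. Then $\delta^yf\cdot\pi[r+1,D]=\qb Ny\pi[a,D]$. Put $Y=D-b$ and $Y'=D-b'$. By the Leibniz rule, the right hand side is
\[
\sum_j\delta^j\pi[a,D]\cdot(\delta^{Y'-j}g)(q^ju)\sum_dq^{yy'}\qb Ny\qb{Y'-j}{D-d-j}.
\]
By $q$-Vandermonde, the inner sum is $\qb{D-a+1-j}{Y-j}$. We also have
\[
\qb{D-a+1-j}{Y-j}\delta^j\pi[a,D]=\delta^Y\pi[a,D]\cdot\delta^j\pi[b+1,D].
\]
A second use of the Leibniz rule gives the left hand side.
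\end{proof}

Let $I=[a,b]$ and $J=[a',b']$ touch, and let $K=[c,d]\supseteq I\cup J$. Put $m=|I|$, $m'=|J|$, $y=d-b$ and $y'=d-b'$. For integers $k,k'$, put
\begin{gather*}
M=m+k-y',\qquad M'=m'+k'-y,\qquad j=m+m'+k+k'-|K|,\\
E=(y-k)(y'-k')+\tfrac12\big((k-k')^2+k+k'\big).
\end{gather*}

\begin{proposition}\label{prop:intervals}
With this notation,
\begin{multline}\label{eq:formula}
c_{IJ}^K=\sum_{k,k'}q^{E+(M-j)(M'-j)}\qb{m+k-1}k\qb{m'+k'-1}{k'}\\
\times\qb{b'-a+1}M\qb{b-a'+1}{M'}\qb Mj\qb{M'}j\prod_{i=1}^j(q^i-1),
\end{multline}
summed over $0\le k\le y$ and $0\le k'\le y'$ such that $0\le j\le\min(M,M')$. In particular, $c_{IJ}^K\ne0$ implies
\begin{equation}\label{eq:support}
a+a'-1\le c+d\le b+b'+1 .
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:identity} to $f=(-u)^{-m}\pi[a,b']$ and $g=(-u)^{-m'}\pi[a',b]$. By Lemma~\ref{lem:dd}, its left hand side gives the values of $P_IP_J$ on the intervals containing $I\cup J$ with right end $D$. Apply Lemma~\ref{lem:dd} to the right hand side as well. It follows that $c_{IJ}^{[c,d]}$ can be read off as the coefficient of $\eta[c,d]$ in
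\begin{equation}\label{eq:Phi}
q^{yy'}\,\delta^yf\cdot\delta^{y'}g\cdot\pi[r+1,d].
\end{equation}
The Leibniz rule gives
\[
\delta^yf=\sum_{k=0}^yq^{\binom{k+1}2-ky'}\qb{m+k-1}k\qb{b'-a+1}M(-u)^{-m-k}\,\pi[r-M+1,r],
\]
and similarly for $g$. Put $H_M=\eta[r-M+1,r]$. Since $M+M'+d-r=m+m'+k+k'$, the expression \eqref{eq:Phi} equals
\[
\sum_{k,k'}q^E\qb{m+k-1}k\qb{m'+k'-1}{k'}\qb{b'-a+1}M\qb{b-a'+1}{M'}H_MH_{M'}\,\eta[r+1,d].
\]
At $u=q^{r-N}$, we have $H_M=\qb NM\prod_{i=1}^M(q^i-1)$. So the $q$-Vandermonde identity for $\qb{M+(N-M)}{M'}$, with $N$ large, gives
\[
H_MH_{M'}=\sum_jq^{(M-j)(M'-j)}\qb Mj\qb{M'}j\prod_{i=1}^j(q^i-1)\cdot H_{M+M'-j}.
\]
This proves \eqref{eq:formula}. Every term has $c\le r+1$, which is the upper bound in \eqref{eq:support}. The lower bound follows by reversing the diagram.
\end{proof}

For arbitrary $I$ and $J$, we build a diagram row by row. The first row lists the components of $I$ and of $J$, with repetitions. If a row contains two intervals $U,V$ which touch, select such a pair by a fixed rule. The next row is obtained by replacing the pair by an interval $L\subseteq\Delta$ containing $U\cup V$. This step has the weight $c_{UV}^L$ given by \eqref{eq:formula}. We stop when no two intervals touch. The \emph{weight} of the diagram is the product of the weights of its steps.

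\begin{theorem}\label{thm:A}
In type A, $c_{IJ}^K$ is the sum of the weights of the diagrams whose last row consists of the components of $K$. In particular, $c_{IJ}^K\in\Z_{\ge0}[q-1]$.
\end{theorem}
\begin{proof}
Attach to a row the product of the classes $P_U$ of its intervals. By Proposition~\ref{prop:schubert}, the first row gives $P_IP_J$ and the last row gives $P_K$. Each step is an application of Lemma~\ref{lem:local} and Proposition~\ref{prop:intervals}. Every factor in \eqref{eq:formula} lies in $\Z_{\ge0}[q-1]$.
\end{proof}

\begin{example}
Let $n=10$, $I=\{1,3,5,6,7\}$ and $J=\{3,6,8\}$. At $q=1$,
\[
\O_I\O_J=3456\,\O_{[1,8]}+24\,\O_{[1,3]\cup[5,9]}+240\,\O_{\{1\}\cup[3,9]}-71640\,\O_{[1,9]} .
\]
The first three terms are those of \cite[Example~5.2]{AHKZ}.
\end{example}

\section{Positivity in arbitrary Lie type}
In this section, $q=1$. We call a class \emph{positive} if it is a non-negative combination of the $P_K$.

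\subsection{The Chern character}
Put $\omega_i=c_1(z^{\varpi_i})$ and $\omega_J=\prod_{j\in J}\omega_j$. By Harada--Horiguchi--Masuda (\cite{HHM}),
\begin{equation}\label{eq:HHM}
H^*(\Pet;\Q)=\Q[\omega_i\mid i\in\Delta]\Big/\Big(\omega_i\sum_j\langle\alpha_i,\alpha_j^\vee\rangle\omega_j\ \Big|\ i\in\Delta\Big).
\end{equation}
We give each $\omega_i$ degree $1$.

\begin{proposition}\label{prop:ch}
For a dominant $J$-alcove $C$, we have
\[
\ch\langle C\rangle=\omega_J\int_C\exp\Big(\sum_{j\in J}x_j\omega_j\Big)dx .
\]
\end{proposition}
\begin{proof}
Denote the right hand side by $\{C\}$, and let $C=wA_J$. By \eqref{eq:fold} and \eqref{eq:HHM}, for $x\in A_J$,
\[
\omega_J\sum_{j\in J}(wx)_j\omega_j=\omega_J\Big(\sum_{j\in J}x_j\omega_j+\sum_{s\notin J}h_s(x)\omega_s\Big).
\]
Since $e^{h\omega_s}=1+\omega_s\int_0^he^{t\omega_s}dt$, the classes $\{C\}$ satisfy Lemma~\ref{lem:fold} with $q=1$. For the same reason, they satisfy \eqref{eq:translate} with $\ch z^\lambda$ in place of $z^\lambda$. Hence the linear map $P_K\mapsto\{A_K\}$ sends $\langle C\rangle$ to $\{C\}$, and it sends $z^\lambda$ to $\ch z^\lambda$ for dominant $\lambda$. These $z^\lambda$ span $K^0(\Pet)\otimes\Q$ by \eqref{eq:HHM}, so the map is $\ch$.
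\end{proof}

From now on we omit $\ch$. If $I\cap J=\emptyset$, then $A_I\times A_J$ is a union of dominant alcoves, so
\begin{equation}\label{eq:disjoint}
P_IP_J=\sum_{C\subseteq A_I\times A_J}\langle C\rangle .
\end{equation}
This is positive by Lemma~\ref{lem:fold}. It also shows that $P_J$ is the product of the classes of the components of $J$. The essential case is therefore the following:
\begin{equation}\label{eq:case}
\text{$I,J$ are connected,\quad $I\cap J\ne\emptyset$,\quad $m=|I|\ge2$,\quad $m'=|J|\ge2$.}
\end{equation}
We put $p=m+m'$.

For linear forms $v_1,\dots,v_r$, set
\[
F(v_1,\dots,v_r)=v_1\cdots v_r\int_{t_i\ge0,\ \sum t_i\le1}e^{\sum t_iv_i}\,dt .
\]
Let $\widehat f$ be obtained from $f$ by multiplying its part of degree $k$ by $k!$. Integrating monomials gives $\widehat F=\prod_iv_i/(1-v_i)$. For connected $K$, let $\sum n_l^K\alpha_l^\vee$ be the highest root of $\Phi_K^\vee$. Then
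\begin{equation}\label{eq:simplex}
P_K=F\big((v_l^K)_{l\in K}\big),\qquad v_l^K=\omega_l/n_l^K .
\end{equation}
Note that $n_l^K\le n_l^L$ for $K\subseteq L$.

\subsection{Types B, C and D}
Let $\tau$ be a variable and $\sigma=\tau/(1-\tau)$. We use four series, each with $r$ arguments:
\begin{align*}
U_r&=F(\tau,\dots,\tau),&\widehat U_r&=\sigma^r,\\
T_r&=F(2\tau,\tau,\dots,\tau),&\widehat T_r&=2\sigma^r/(1-\sigma),\\
\Gamma_r&=F(2\tau,\dots,2\tau),&\widehat\Gamma_r&=\big(2\sigma/(1-\sigma)\big)^r,\\
\Theta_r&=F(\tau,2\tau,\dots,2\tau),&\widehat\Theta_r&=\sigma\widehat\Gamma_{r-1}.
\end{align*}
Let $\mathcal U$ and $\mathcal T$ be the cones of possibly infinite non-negative combinations of the $U_r$ and of the $T_r$ $(r\ge1)$. Let $\mathcal P$ be the cone of series in $\tau$ with non-negative coefficients. The right column shows that $\mathcal T\subseteq\mathcal U\subseteq\mathcal P$, and that
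\begin{equation}\label{eq:inT}
\Gamma_r,\quad\Theta_r,\quad\Gamma_r-2\Theta_r\ \in\ \mathcal T\qquad(r\ge2).
\end{equation}

\begin{lemma}\label{lem:cones}
We have $\mathcal U\cdot\mathcal U\subseteq\mathcal U$, $\ \mathcal P\cdot\mathcal T\subseteq\mathcal T$, and $\Theta_m\Theta_{m'}-\Theta_p\in\mathcal T$ for $m,m'\ge2$.
\end{lemma}
\begin{proof}
We have $U_r'=e^\tau\tau^{r-1}/(r-1)!$. So $f\in\mathcal U$ if and only if $f(0)=0$ and $e^{-\tau}f'\in\mathcal P$. The first claim follows from the product rule.

We have $T_r=2e^\tau\sum_{k\ge0}\tau^{r+2k}/(r+2k)!$. So $e^\tau g\in\mathcal T$ if and only if $g(0)=0$, $g'(0)\ge0$ and $g''-g\in\mathcal P$. In this case $g\in\mathcal P$, and the second claim follows from $(gh)''-gh=(g''-g)h+2g'h'+gh''$.

By \eqref{eq:inT}, $\Theta_m\Theta_{m'}=e^{2\tau}h$, where $h\in\mathcal P$ has lowest term $2^{p-2}\binom pm\tau^p/p!$. Writing $\Theta_m\Theta_{m'}-\frac12\Gamma_p=e^\tau g$ and using $\Gamma_p(\tau)=U_p(2\tau)$, we find
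\[
g''-g=e^\tau\Big(h''+2h'-\frac{2^{p-1}\tau^{p-2}}{(p-2)!}\Big)\in\mathcal P .
\]
Thus $e^\tau g\in\mathcal T$. Adding $\frac12\Gamma_p-\Theta_p\in\mathcal T$ gives the last claim.
\end{proof}

\begin{proposition}\label{prop:BCD}
In types B, C and D, the product $P_IP_J$ is positive under \eqref{eq:case}.
\end{proposition}
\begin{proof}
Let $H$ be the ring generated by $u_1,\dots,u_N$ with the relations $u_i(2u_i-u_{i-1}-u_{i+1})=0$ for $i<N$ (where $u_0=0$) and $u_N(u_N-u_{N-1})=0$. Put $\tau=u_N/2$. By descending induction on $i$, we have $u_{i+1}\cdots u_N(u_i-2\tau)=0$. Therefore
\begin{equation}\label{eq:tail}
u_a\cdots u_N\,f(u_a,\dots,u_N)=(2\tau)^{N-a+1}f(2\tau,\dots,2\tau)
\end{equation}
for any series $f$. We map the rings \eqref{eq:HHM} to $H$ by $\omega_i\mapsto u_i$ for $i<N$, together with
\[
B_N:\ \omega_N\mapsto\tau,\qquad C_N:\ \omega_N\mapsto2\tau,\qquad D_{N+1}:\ \omega_\pm\mapsto\tau,
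\]
where $\pm$ are the spin vertices. In type $A_{2N-1}$, we send both $\omega_i$ and $\omega_{2N-i}$ to $u_i$ $(i\le N)$. The maps for $B_N$ and $C_N$ are isomorphisms, so $\tau^N\ne0$.

Call a connected set a \emph{tail} if it contains $N$ in types B and C, or both spin vertices in type D. By \eqref{eq:simplex} and \eqref{eq:tail}, the image of $P_K$ with $|K|=r$ is
\begin{itemize}
\item $U_r$ for a tail in type B, and $T_r$ for a tail in types C and D;
\item $\Theta_r$ for a connected set in type D with exactly one spin vertex;
\item $\Gamma_r$ for an interval containing $N$ in type $A_{2N-1}$.
\end{itemize}

\emph{Types B and C.} Suppose that $I$ is a tail. By \eqref{eq:tail}, $P_IP_J$ is $U_mU_{m'}$ or $U_m\Gamma_{m'}$ in type B, and $T_mT_{m'}$ or $T_m\Gamma_{m'}$ in type C. It is positive by Lemma~\ref{lem:cones}. If neither set is a tail, $P_IP_J$ is the image of the same product in type $A_{2N-1}$. It is then a non-negative combination of classes $P_{[c,d]}$ with $d<N$ and of series $\Gamma_r$, so it is positive by \eqref{eq:inT}.

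\emph{Type D.} By Lemma~\ref{lem:local}, we may take $N$ as large as we wish, and the coefficient of a connected set which is not a tail is a type A coefficient. Let $R$ be the image in $H$ of the part of $P_IP_J$ indexed by tails. Since $T_1,\dots,T_N$ are independent in $H$, it suffices to show that $R$ is represented by an element of $\mathcal T$. Up to symmetry, there are four cases.

(a) $I\cup J$ is a tail. Then $R\in\mathcal P\cdot\mathcal T$ by \eqref{eq:tail} and \eqref{eq:inT}.

(b) $I\cup J$ has no spin vertex. Compare with the product in $A_{2N-1}$, where $[c,N]$ has the same coefficient as each of the sets $[c,N-1]\cup\{\pm\}$. We see that $R$ is a non-negative combination of the $\Gamma_r-2\Theta_r$ and the $\Gamma_r$.

(c) Both sets contain $+$ and neither contains $-$. By \eqref{eq:formula} with $y=y'=0$, we have $R=\Theta_m\Theta_{m'}-\Theta_p$.

(d) $I$ contains $+$ but not $-$, and $J=[a',b']$ with $b'<N$. Put $y'=N-b'$, so that $y'<m$. By \eqref{eq:formula} with $y=0$,
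\[
R=\Theta_m\Gamma_{m'}-\sum_{k\ge0}\binom{m'+k-1}k\binom{m'+y'}{m'+k}\Theta_{p+k}.
\]
This formula also holds if we shift $J$ so that $y'=m$. In that case $I\cap J=\emptyset$, and the right hand side lies in the image of $\mathcal T$ by \eqref{eq:disjoint}. Decreasing $y'$ adds non-negative multiples of the $\Theta_{p+k}\in\mathcal T$.
\end{proof}

\subsection{Type E}
By Lemma~\ref{lem:local}, it suffices to treat $E_8$. Its diagram is the path $\mathbf1,\mathbf3,\mathbf4,\dots,\mathbf8$ with the vertex $\mathbf2$ joined to $\mathbf4$. A connected set is \emph{branched} if it contains $\{\mathbf2,\mathbf3,\mathbf4,\mathbf5\}$, and is a \emph{string} otherwise.

We first record three identities. Let $\mathsf E$ be the derivation which multiplies degree $k$ by $k$. If the $\mu_i$ are linear forms and $g$ has no constant term, then $\mathsf Eg=\sum\mu_if_i$ is equivalent to $\widehat g=\sum\mu_i\widehat f_i$. Hence $F_r=F(v_1,\dots,v_r)$ satisfies $\mathsf EF_r=v_r(F_r+F_{r-1})$. With $G_s=F(v_1',\dots,v_s')$ and $v_0=v_0'=0$, the product rule gives
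\begin{equation}\label{eq:shuffle}
\widehat{F_rG_s}=\frac{v_r\,\widehat{F_{r-1}G_s}+v_s'\,\widehat{F_rG_{s-1}}}{1-v_r-v_s'}\qquad(r+s\ge1).
\end{equation}

For connected $K$, let $(g_{lt})_{l,t\in K}$ be the inverse of its Cartan matrix. Its entries are positive. Call $t\in K$ an \emph{exit} if it has a neighbour outside $K$. For $\mu=\sum_{l\in K}\mu_l\omega_l$, the relations \eqref{eq:HHM} give
\begin{equation}\label{eq:exit}
\mu\,\widehat P_K=\sum_{(t,s)}\Big(\sum_l\mu_lg_{lt}\Big)\omega_s\widehat P_K ,
\end{equation}
summed over the edges with $t\in K$ and $s\notin K$. We write $\mu\succeq_K0$ if $\sum_l\mu_lg_{lt}\ge0$ at every exit $t$.

Finally, let $s\notin K$ be a neighbour of $K$, and put $L=K\cup\{s\}$. By \eqref{eq:simplex}, for any linear form $\lambda$,
\begin{equation}\label{eq:step}
\frac{\omega_s}{1-\lambda}\widehat P_K=\kappa\,\widehat P_L\Big(1+\frac{\lambda-v_s^L}{1-\lambda}\Big)\prod_{l\in K}\Big(1+\frac{v_l^K-v_l^L}{1-v_l^K}\Big),\qquad\kappa>0 .
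\end{equation}

Let $K$ be branched, and let $\mathcal C_K$ be the cone spanned by the $\widehat P_L$ with $L\supseteq K$ connected. Call $\lambda$ \emph{$K$-large} if it has one of the forms
\[
\omega_i/n\quad(n<n_i^K),\qquad\omega_i/n+\omega_j/n'\quad(n\le n_i^K,\ n'\le n_j^K),
\]
with $i,j\in K$ and positive integers $n,n'$. It is then $L$-large for all connected $L\supseteq K$.

\begin{lemma}\label{lem:branched}
Let $K$ be branched, $\lambda$ be $K$-large, and $\mu\succeq_K0$. Then $\frac\mu{1-\lambda}\widehat P_K\in\mathcal C_K$. If $\mu$ has non-negative coefficients, then multiplication by $\frac\mu{1-\lambda}$ preserves $\mathcal C_K$.
\end{lemma}
\begin{proof}
The second claim follows from the first, applied to all connected $L\supseteq K$. We prove the first by descending induction on $K$. By \eqref{eq:exit}, it suffices to treat \eqref{eq:step}. If $v_l^K\ne v_l^L$, then $v_l^K$ is $L$-large, so the last product in \eqref{eq:step} preserves $\mathcal C_L$. It remains to show that $\lambda-v_s^L\succeq_L0$. This follows if, for the matrix of $L$ and every exit $t$ of $L$,
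\[
g_{lt}\ge\theta\cdot\max\big(n_l^K-1,\ n_l^K/2\big)\quad(l\in K),\qquad\text{where }\theta=g_{st}/n_s^L .
\]
The maximum is at most $1$ when $K$ has type D. The inequality is read off from the following list.
\begin{itemize}
\item $L$ has type D. Then $s$ is the end of its long arm. If $t=s$, then $\theta=1$, and $g_{lt}=1$ except at the spin vertices, where $g_{lt}=\frac12$ and $n_l^K=1$. Otherwise $t$ is a spin vertex, and $g_{lt}\ge\frac12=\theta$.
\item $L=E_6$. Then $t=\mathbf6$ and $(g_{lt})=\frac13(2,3,4,6,5,4)$. If $s=\mathbf1$, then $\theta=\frac23$. If $s=\mathbf6$, then $\theta=\frac43$ and $(n_l^K)=(1,1,2,2,1)$.
\item $L=E_7$. Then $t=\mathbf7$ and $(g_{lt})=\frac12(2,3,4,6,5,4,3)$. If $s=\mathbf1$, then $\theta=\frac12$. If $s=\mathbf7$, then $\theta=\frac32$ and $(n_l^K)=(1,2,2,3,2,1)$.
\item $L=E_8$. There is no exit.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:E}
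In type $E_8$, the product $P_IP_J$ is positive under \eqref{eq:case}.
\end{proposition}
\begin{proof}
Suppose first that $K=I\cup J$ is branched. Iterating \eqref{eq:shuffle} writes $\widehat{P_IP_J}$ as a sum over the shuffles of the lists $(v_l^I)$ and $(v_l^J)$. Each entry $\mu$ of a shuffle contributes a factor $\mu/(1-\lambda)$, where $\lambda$ is $\mu$ plus the last preceding entry of the other list, if there is one. At the first occurrence of a vertex $l$, this factor is a positive multiple of
\[
\frac{v_l^K}{1-v_l^K}\Big(1+\frac{\lambda-v_l^K}{1-\lambda}\Big).
\]
Here $\lambda-v_l^K$ has non-negative coefficients, and $\lambda$ is $K$-large unless $\lambda=v_l^K$. At a second occurrence, $\lambda$ is a sum of two entries, so it is $K$-large. Every summand therefore lies in $\mathcal C_K$ by Lemma~\ref{lem:branched}.

Now let $I\cup J$ be a string. We use induction on $p$.

\emph{Step 1: choice of ends.} Give $\mathbf8,\mathbf7,\mathbf6,\mathbf5,\mathbf4$ the \emph{levels} $1,\dots,5$, give $\mathbf2$ and $\mathbf3$ the level $6$, and give $\mathbf1$ the level $7$. A string which does not contain both $\mathbf2$ and $\mathbf3$ will be written as an interval of levels. We choose an end $i$ of $I$ and an end $j$ of $J$, and let $\Sigma$ be the sum of their levels. If $\mathbf2,\mathbf3\in I\cup J$, take any ends other than $\mathbf1$, so that $\Sigma\ge10$. Otherwise write $I=[a,b]$ and $J=[a',b']$, and take
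\begin{enumerate}
\item[(i)] $(i,j)=(b,b')$ if $a+a'\le6$, so that $\Sigma\le p+4$;
\item[(ii)] $(i,j)=(a,b')$ if $a+a'=7$, so that $8\le\Sigma\le p+4$;
\item[(iii)] $(i,j)=(a,a')$ if $a+a'\ge8$, so that $\Sigma\ge8$.
\end{enumerate}

\emph{Step 2: reduction to an inequality.} Put $\lambda=\omega_i+\omega_j$. By \eqref{eq:shuffle},
\[
\widehat{P_IP_J}=\frac{\omega_i}{1-\lambda}\,\widehat{P_{I\setminus i}P_J}+\frac{\omega_j}{1-\lambda}\,\widehat{P_IP_{J\setminus j}} .
\]
The two smaller products are positive by induction, by \eqref{eq:disjoint}, or by Theorem~\ref{thm:chev}. They involve only connected sets $K$ with $|K|\ge p-1$. For branched $K$ containing $i$ and $j$, Lemma~\ref{lem:branched} applies. Every other term is a non-negative combination of terms \eqref{eq:step} with $L\supseteq I\cup J$ and $|L|\ge p$. We claim that
\begin{equation}\label{eq:claim}
\lambda-v_s^L\succeq_L0 .
\end{equation}
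If $L$ is branched, this puts the term in $\mathcal C_L$ by Lemma~\ref{lem:branched}. If $L$ is a string, the last product in \eqref{eq:step} is $1$. Then \eqref{eq:exit} writes the term as $\widehat P_L$ plus a non-negative combination of new terms \eqref{eq:step}, and we repeat. So it suffices to prove \eqref{eq:claim} for every term which arises with non-zero coefficient. It is clear if $s\in\{i,j\}$, so we may assume that $K$ is a string. Using the matrix of $L$, put
\[
\phi(t)=g_{it}+g_{jt}-g_{st}/n_s^L .
\]
We must show that $\phi(t)\ge0$ at the exits of $L$.

\emph{Step 3: $L$ is branched.} Here $s\in\{\mathbf2,\mathbf3,\mathbf5\}$, and there is nothing to check for $L=E_8$.
\begin{itemize}
\item For $L=E_6,E_7$, we have $s=\mathbf2$ and $n_s^L=2$. The columns listed above give $\phi(t)>0$.
\item For $L=D_4$, we have $g_{it},g_{jt}\ge\frac12$ and $g_{st}\le1$.
\item For $L=\{\mathbf1,\dots,\mathbf5\}$, we have $t=\mathbf5$ and $(g_{lt})=\frac14(2,3,4,6,5)$. So $\phi(t)\ge0$ unless $i=j=\mathbf1$. That choice occurs only in case (i), where it forces $\mathbf6\in I\cup J\subseteq L$.
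\item For the remaining $L=D_k$ $(5\le k\le7)$, the lowest level is $c=8-k$, and $s$ is a spin vertex. For the vertex $t$ of level $c$, $g_{st}=\frac12$ is a smallest entry of the column. For $t=\mathbf3$, the entry is $(x-c+1)/2$ at level $x\le5$, and it is $(k-2)/4$ or $k/4$ at the spin vertices. Thus $\phi(t)\ge0$ if $i$ or $j$ is a spin vertex. Otherwise we have $\Sigma\ge2c+2$, because we are in case (i) or $\Sigma\ge8$. Then $g_{it}+g_{jt}\ge2>k/4$.
\end{itemize}

\emph{Step 4: $L$ is a string.} If $L$ is the path $\mathbf1,\mathbf3,\mathbf4,\mathbf2$, its exit $\mathbf4$ has the column $\frac15(2,4,6,3)$, and $\phi>0$ there. Otherwise $L=[c,d]$, and
\[
(d-c+2)\,g_{xt}=\big(\min(x,t)-c+1\big)\big(d+1-\max(x,t)\big).
\]
Every exit is an end of $L$ or has level $5$. If $s$ has level $1$, then $g_{st}$ is a smallest entry in the column of each exit. If $s$ has level $7$, the same holds for $t=c$, and for $t=5$ every entry is at least $g_{st}/2$.

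It remains to treat $s=d\le6$ and $s=c\ge2$. If $s=d$, then $\phi$ is concave on $[c-1,d]$ and vanishes at $c-1$. So it suffices to check $\phi(d)\ge0$. The case $s=c$ is symmetric. The two conditions are
\[
\text{(R)}\quad c+d\le\Sigma+1\ \ \text{if }s=d,\qquad\qquad\text{(L)}\quad c+d\ge\Sigma-1\ \ \text{if }s=c,
\]
with equality exactly when $\phi(s)=0$.

Since $|L|\ge p\ge4$, the bound $d\le6$ gives $c+d\le9$, and the bound $c\ge2$ gives $c+d\ge p+3$. This proves (R) in cases (ii) and (iii), and (L) in cases (i) and (ii).

In case (i), the strings in the two smaller products satisfy $c+d\le\Sigma$ by \eqref{eq:support}. Each step changes $c+d$ by $\pm1$. Whenever $c+d$ reaches $\Sigma+1$, we have $s=d$ and $\phi(d)=0$, so the next step cannot increase $d$. Hence (R) holds throughout. In case (iii), the lower bound in \eqref{eq:support} gives (L) in the same way.
\end{proof}

\subsection{Conclusion}
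We now combine the cases.

\begin{theorem}\label{thm:all}
In every Lie type, $c_{IJ}^K(1)\ge0$ for all $I,J,K\subseteq\Delta$.
\end{theorem}
\begin{proof}
Suppose first that $I$ and $J$ touch. By Lemma~\ref{lem:local}, we may assume that $\Delta$ is connected. By Theorem~\ref{thm:chev} and \eqref{eq:disjoint}, we may assume \eqref{eq:case}. Types A to E are covered by Theorem~\ref{thm:A} and Propositions~\ref{prop:BCD} and \ref{prop:E}. In types $F_4$ and $G_2$ we have $p\ge|\Delta|$. For degree reasons, $P_IP_J$ is then a positive multiple of $\prod_{i\in I}P_{\{i\}}\prod_{j\in J}P_{\{j\}}$, which is positive by Theorem~\ref{thm:chev}.

In general, $P_IP_J$ is a product of classes of connected sets. If two of these sets touch, replace their product by its expansion, which involves only connected sets. This lowers the number of factors. When no two sets touch, the product is a basis element.
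\end{proof}

\section{Relations to other works}\label{sec:other}
\subsection{Relations to Peterson Schubert calculus}
Let $\varpi_j=-\omega_j$ denote the Schubert divisor classes. By Proposition~\ref{prop:ch}, the lowest term of $\ch\O_J$ is $\operatorname{vol}(A_J)\prod_{j\in J}\varpi_j$. The volume is the determinant of the Cartan matrix of $J$ divided by $|W_J|$. So this term is the class $\varpi_J$ of \cite{AHKZ} in type A, and the basis element of \cite{GMS,GJYZZ,Ho} in general.

The elements $v_J$ are those of Harada--Tymoczko (\cite{HT}), and Theorem~\ref{thm:chev} is a K-theoretic counterpart of the Monk rules in \cite{Dr,HT}. For $q=1$ and $|K|=m+m'$, only $k=k'=0$ contributes to \eqref{eq:formula}, and we recover the product of two binomial coefficients in \cite{GG}. Lemma~\ref{lem:identity} plays the part of their generalized Vandermonde identity. The successive merging of intervals in Theorem~\ref{thm:A} follows \cite{GG} and the left-right diagrams of \cite{AHKZ}.

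\subsection{Relations to K-theory and alcoves}
The class of $\Pet$ in the K-theory of the flag variety of type A was computed in \cite{ITW}. The theorems of \cite{AGM,Br} concern the Schubert basis of $G/B$. To deduce ours from them, one would still need to expand restricted Schubert classes with the correct signs, and we do not use them. A different alcove model gives the Chevalley rule for $G/B$ (\cite{LP}).

The definition of $\O_J$ was suggested by Peterson's description of quantum cohomology, proved by Lam--Shimozono (\cite{LS}), in which the alcoves lying over $A_J$ index the affine Schubert classes that survive in a parabolic quotient. The cancellation in the proof of Theorem~\ref{thm:basis} is modelled on the Langlands lemma (see \cite{LR}). The encoding of alcoves in Proposition~\ref{prop:schubert} is a form of the inversion table of Bj\"orner--Brenti (\cite{BB}).

\end{document}
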